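\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\EEmb}{EEmb}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\pw}{\tau_{\mathrm{pw}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\downarrow}
\newcommand{\mon}{\mathfrak{C}}

\title{The pointwise topology is minimal\\ on every closed oligomorphic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De la Nuez Gonz\'alez, Ghadernezhad, Marimon and Pinsker proved that pointwise convergence is a minimal Hausdorff semigroup topology on the monoid of elementary embeddings of a countable saturated structure whose algebraic closure is locally finite and modular. We prove minimality for every $\omega$-categorical structure, with no hypothesis on algebraic closure. The result also holds for endomorphism monoids, which answers a question of Marimon and Pinsker, and for metric structures. Beyond $\omega$-categoricity we give a criterion that strictly contains the modular theorem, and an example showing that modularity cannot simply be deleted there. We also classify the coarser semigroup topologies on every Roelcke precompact Polish group and on its left completion. For simple $\omega$-categorical structures these are exactly the topologies of pointwise convergence on invariant sets of imaginaries.
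\end{abstract}

\section{Introduction}

A \emph{semigroup topology} is a topology making multiplication jointly continuous; no separation axiom is implied. ``Coarser'' allows equality. A Hausdorff semigroup topology is \emph{minimal} if no strictly coarser semigroup topology is Hausdorff. We write $\pw$ for the topology of pointwise convergence. The letter $M$ denotes a countably infinite structure in a countable language.

Let $G$ be a permutation group on a countable set $\Omega$, and let $\Gb$ be its closure in $\Omega^\Omega$. If $G=\Aut(M)$ with $M$ saturated, then $\Gb$ is the monoid $\EEmb(M)$ of elementary self-embeddings. For finite $B\subseteq\Omega$, let $G_B$ be the pointwise stabiliser and $\acl(B)$ the union of the finite $G_B$-orbits. Algebraic closure is \emph{locally finite} if $\acl(B)$ is always finite. It is \emph{modular} if
\[
\acl(A\cup C)\cap B=\acl(A\cup(C\cap B))
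\]
for all finite algebraically closed $A,B,C$ with $A\subseteq B$.

\subsection*{Previous results}

Pinsker and Schindler \cite{PS}, extending \cite{EJMPP}, proved that $\pw$ is the coarsest Hausdorff semigroup topology on $\End(M)$ when $M$ is $\omega$-categorical, has no algebraicity, and has a mobile core which is finite or has no algebraicity. For elementary embeddings the best known result is due to de la Nuez Gonz\'alez, Ghadernezhad, Marimon and Pinsker.

\begin{known}[{\cite[Theorem B]{NGMP}}]
If $M$ is saturated and its algebraic closure is locally finite and modular, then $\pw$ is minimal on $\EEmb(M)$.
\end{known}

The non-modular $\omega$-categorical Hrushovski constructions are explicitly left open in \cite[Section 9.2]{NGMP}. More generally, Marimon and Pinsker \cite[Question 5.7]{MP} ask whether some closed oligomorphic transformation monoid has a Hausdorff semigroup topology strictly coarser than $\pw$. In the metric setting, minimality is known for the isometric embeddings of Urysohn spaces \cite[Theorem D]{NGMP}.

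Dikranjan and Megrelishvili \cite[Question 2.3]{DM} ask which oligomorphic \emph{groups} are minimal. For $\omega$-categorical $M$, the group $\Aut(M)$ is minimal if $M$ is stable \cite{BT}. Among unstable simple structures, minimality is known for transitive one-based structures with weak elimination of imaginaries, and for certain Hrushovski constructions \cite{GN}. In \cite[Theorem C and Section 7]{NGMP} the coarser semigroup topologies on $\Aut(M)$ are classified in the presence of a suitable independence relation that is ``$k$-narrow'', a weakening of one-basedness.

\subsection*{New results}

Let $(X,d)$ be a complete separable metric space. Let $L(X)$ be the monoid of $1$-Lipschitz maps $X\to X$, with the topology $\pw$ of pointwise convergence with respect to $d$. A group $G$ of isometries of $X$ is \emph{approximately oligomorphic} if for all $n$ and $\eps>0$ some finite union of $G$-orbits is $\eps$-dense in $X^n$. We write $\Gb$ for the closure of $G$ in $L(X)$. For a countable set $\Omega$ with the $\{0,1\}$-valued metric, $L(\Omega)=\Omega^\Omega$ and approximately oligomorphic means oligomorphic. Every Roelcke precompact Polish group is approximately oligomorphic on some $X$, and $\Gb$ is then its left completion \cite[Section 2.1]{BT}.

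\begin{theorem}\label{t:main}
Let $S$ be a closed submonoid of $L(X)$ containing an approximately oligomorphic group of isometries. Then $\pw$ is minimal on $S$. In particular, $\pw$ is minimal on $\EEmb(M)$ and on $\End(M)$ for every $\omega$-categorical structure $M$.
\end{theorem}

This answers \cite[Question 5.7]{MP} in the negative and covers all $\omega$-categorical Hrushovski constructions. It also applies, for example, to the linear isometric self-embeddings of $\ell^2$ with the strong operator topology. One cannot replace ``minimal'' by ``coarsest''; see \cite[Section 5]{MP}.

The next theorem needs neither oligomorphicity nor saturation. For a permutation group $G$ on $\Omega$, call $K\subseteq G$ \emph{Roelcke precompact} if, for every finite tuple $c$, the pairs $(c,hc)$ with $h\in K$ lie in finitely many $G$-orbits. Consider the following condition.
\begin{itemize}
\item[(R)] For every $a\in\Omega$ there is a Roelcke precompact set $K_a\subseteq G\setminus G_a$ which meets $G_B$ for every finite $B$ with $a\notin\acl(B)$.
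\end{itemize}

\begin{theorem}\label{t:R}
Let $G$ be a permutation group on a countable set, with locally finite algebraic closure.
\begin{enumerate}
\item[(a)] If {\rm(R)} holds, then $\pw$ is minimal on $\Gb$.
\item[(b)] Condition {\rm(R)} holds if $G$ is oligomorphic, and it holds if $G=\Aut(M)$ for a saturated $M$ with modular algebraic closure. It also holds for the automorphism group of the $\aleph_0$-regular tree, which is in neither class.
\item[(c)] There is a saturated $M$ with locally finite algebraic closure such that $\pw$ is not minimal on $\EEmb(M)$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{t:R} strictly contains \cite[Theorem B]{NGMP}, and by (c) some hypothesis must take the place of modularity.

We can also describe all coarser semigroup topologies, Hausdorff or not. A preorder $P\subseteq\Gb^2$ is \emph{compatible} if $(s,t)\in P$ implies $(rs,rt),(sr,tr)\in P$ for all $r\in\Gb$. A symmetric compatible preorder is a congruence.

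\begin{theorem}\label{t:class}
Let $G$ be approximately oligomorphic and let $H$ be a monoid with $G\subseteq H\subseteq\Gb$. There is an inclusion-reversing bijection $P\mapsto\tau_P|_H$ from the closed compatible preorders on $\Gb$ onto the semigroup topologies on $H$ coarser than $\pw$. Here $\tau_P$ is a semigroup topology on $\Gb$, and $(s,t)\in P$ if and only if $t$ lies in every $\tau_P$-neighbourhood of $s$. Moreover:
\begin{enumerate}
\item[(a)] no semigroup topology on $\Gb$ strictly coarser than $\pw$ is $T_1$;
\item[(b)] $G$ is a minimal topological group if and only if every closed congruence on $\Gb$ other than equality identifies two distinct elements of $G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:simple}
Let $M$ be $\omega$-categorical and $G=\Aut(M)$.
\begin{enumerate}
\item[(a)] Suppose that $\mathrm{Th}(M)$ is $\mathrm{NSOP}_n$ for some $n\ge3$. Then every semigroup topology on $G$ coarser than $\pw$ is a group topology, and no semigroup topology on $\Gb$ strictly coarser than $\pw$ is $T_0$.
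\item[(b)] Suppose that $\mathrm{Th}(M)$ is simple. Then every semigroup topology on $G$ or on $\Gb$ coarser than $\pw$ is the topology of pointwise convergence on a $G$-invariant set $D\subseteq M^{\eq}$.
\item[(c)] Suppose in addition that $G$ is transitive and $M$ has weak elimination of imaginaries. Then no semigroup topology on $G$ strictly coarser than $\pw$ is $T_0$. In particular $G$ is a minimal topological group.
\end{enumerate}
\end{theorem}

For simple $\omega$-categorical structures this removes one-basedness and narrowness from the results of \cite{GN,NGMP}. It does not contain \cite[Theorem C]{NGMP}, which assumes neither simplicity nor $\omega$-categoricity.

The use of the Roelcke compactification to prove minimality of groups goes back to Uspenskij \cite{U}. We use its description by pairs of elements of $\Gb$ modulo $G$, as in Ben Yaacov and Tsankov \cite[Section 2.1]{BT}. Our observation is that in a monoid both members of such a pair are available as elements, so the Hausdorff axiom can be applied to them.

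\section{Compactness modulo $G$ and the proof of Theorem~\ref{t:main}}

Fix a dense sequence $(x_k)_{k\ge1}$ in $X$ and put
\[
\rho(s,t)=\sum_{k\ge1}2^{-k}\min\{1,d(sx_k,tx_k)\}\qquad(s,t\in L(X)).
\]
This is a complete metric inducing $\pw$. We use the maximum metric on finite powers and write $B(s,\eps)$ for open balls. Closures always refer to $\pw$. Composition is jointly continuous, because
\begin{equation}\label{e:cont}
d(s't'x,stx)\le d(t'x,tx)+d(s'tx,stx).
\end{equation}
If $r$ is an isometric embedding, then $\rho(rs,rt)=\rho(s,t)$. Right multiplication by any fixed $r\in L(X)$ is uniformly continuous, because $d(srx_k,trx_k)\le d(sx_j,tx_j)+2d(rx_k,x_j)$ for all $j,k$.

Let a group $G$ act by isometries on a metric space $(Y,\rho)$. Say that $Y$ is \emph{totally bounded modulo $G$} if the pseudometric $\bar\rho(y,z)=\inf_{g\in G}\rho(gy,z)$ is totally bounded. This property passes to invariant subsets. The next two lemmas are standard; compare \cite[Section 2.1]{BT}.

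\begin{lemma}\label{l:compact}
If $Y$ is complete and totally bounded modulo $G$, then every downward directed family of non-empty closed $G$-invariant subsets of $Y$ has non-empty intersection.
\end{lemma}

\begin{proof}
Suppose $\bar\rho(y_n,y_{n+1})<2^{-n}$ for all $n$. Choose $g_n\in G$ successively so that $\rho(g_ny_n,g_{n+1}y_{n+1})<2^{-n}$. Then $(g_ny_n)$ converges, and its limit is a $\bar\rho$-limit of $(y_n)$. So $(Y,\bar\rho)$ is complete and totally bounded, hence compact. A closed invariant set $F$ is $\bar\rho$-closed, since $\bar\rho(y,F)=\rho(y,F)$.
\end{proof}

A group $G$ of isometries of $X$ acts isometrically on $L(X)^n$ by simultaneous left multiplication. Invariance of subsets of $L(X)^n$ refers to this action.

\begin{lemma}\label{l:tb}
Let $Y\subseteq L(X)^n$ be $G$-invariant. Suppose that for each $k$ the image of $Y$ under $(s_i)_{i\le n}\mapsto(s_ix_j)_{i\le n,\,j\le k}\in X^{nk}$ is totally bounded modulo $G$. Then $Y$ is totally bounded modulo $G$. The hypothesis always holds if $G$ is approximately oligomorphic.
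\end{lemma}

\begin{proof}
The map is $G$-equivariant, and two elements whose images are within $\eps$ are within $\eps+2^{-k}$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G\subseteq S$ be approximately oligomorphic. Suppose that $\tau\subsetneq\pw$ is a Hausdorff semigroup topology on $S$. Then there are $s\in S$ and $\eps>0$ such that no $\tau$-neighbourhood of $s$ is contained in $B(s,\eps)$. For $\tau$-open $W\ni s$ put
\[
F_W=\overline{\{(g,gt): g\in G,\ t\in W,\ \rho(s,t)\ge\eps\}}\subseteq S^2 .
\]
These sets are non-empty, closed, $G$-invariant and downward directed. By Lemmas~\ref{l:compact} and~\ref{l:tb}, some pair $(u,v)$ lies in all of them. Since $\rho(gs,gt)=\rho(s,t)$, continuity gives $\rho(us,v)\ge\eps$. So $us\ne v$.

Choose disjoint $\tau$-open sets $U\ni us$ and $U'\ni v$. Choose $\tau$-open sets $V\ni u$ and $W\ni s$ with $VW\subseteq U$. As $\tau\subseteq\pw$, the set $V\times U'$ is a $\pw$-neighbourhood of $(u,v)\in F_W$. It therefore contains a pair $(g,gt)$ with $t\in W$. Then $gt\in U'$ and $gt\in VW\subseteq U$, a contradiction.

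For $\omega$-categorical $M$, both $\EEmb(M)$ and $\End(M)$ are closed in $M^M$ and contain the oligomorphic group $\Aut(M)$.
\end{proof}

\section{Proof of Theorem~\ref{t:R}}

In this section a subset of $\Omega$ is called \emph{closed} if it is algebraically closed. By local finiteness, every finite set lies in a finite closed set.

\subsection{Condition (R) implies minimality}

Let $\tau\subseteq\pw$ be a Hausdorff semigroup topology on $\Gb$, and fix $s\in\Gb$. In the terminology of \cite{NGMP}, the first step says that $s$ is not dispersive on any point of its image.

\medskip\noindent\textbf{Step 1.} \emph{For each $a\in s(\Omega)$ there are a $\tau$-open $W\ni s$ and a finite set $B$ with $t^{-1}(a)\in B$ for all $t\in W\cap G$.}

Suppose this fails for $a$. For $\tau$-open $W\ni s$ and finite closed $B$ put
\[
K(W,B)=\{h\in K_a: h\in G_{tB}\text{ for some }t\in W\cap G\}.
\]
By assumption some $t\in W\cap G$ has $a\notin tB=\acl(tB)$, so $K(W,B)\neq\emptyset$ by (R). The sets $K(W,B)$ decrease as $W$ shrinks and $B$ grows.

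Let $Y$ be the closure of $\{(g,gh):g\in G,\ h\in K_a\}$ in $\Gb^2$. Since $K_a$ is Roelcke precompact, $Y$ is totally bounded modulo $G$ by Lemma~\ref{l:tb}. Lemma~\ref{l:compact} gives a pair
\[
(u,v)\in\bigcap_{W,B}\overline{\{(g,gh): g\in G,\ h\in K(W,B)\}} .
\]
Every $h\in K_a$ moves $a$, so $u(a)\ne v(a)$. As $a\in s(\Omega)$, we get $us\ne vs$.

Choose disjoint $\tau$-open sets $U\ni us$ and $U'\ni vs$. Choose $\tau$-open sets $V\ni u$, $V'\ni v$, $W\ni s$ and $N\ni1$ with
\[
VWN\subseteq U,\qquad V'W\subseteq U'.
\]
Since $\tau\subseteq\pw$, there is a finite closed $B$ with $G_B\subseteq N$. By the choice of $(u,v)$ there are $g\in G$ and $h\in K(W,B)$ with $g\in V$ and $gh\in V'$. Take $t\in W\cap G$ with $h\in G_{tB}$, so that $t^{-1}ht\in G_B$. Then
\[
(gh)\,t=g\,t\,(t^{-1}ht)\in V'W\cap VWN\subseteq U'\cap U,
\]
a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{Every basic clopen $\pw$-neighbourhood $O$ of $s$ contains a $\tau$-neighbourhood of $s$.}

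Suppose not. For each $\tau$-open $W\ni s$, the set $W\setminus O$ is non-empty and $\pw$-open, so it meets $G$. Hence there is an ultrafilter $\mathcal U$ on $G\setminus O$ converging to $s$ in $\tau$. All limits below are taken in the variable $t$ along $\mathcal U$.

By Step 1, for each $b\in\Omega$ the point $t^{-1}s(b)$ takes a constant value $r(b)$ on a set in $\mathcal U$. So $t^{-1}s\to r$ pointwise, and $r\in\Gb$. For each $b$ we have $tr(b)=s(b)$ on a set in $\mathcal U$. Thus $tr\to s$ in $\pw$, and hence in $\tau$. On the other hand $t\to s$ in $\tau$, so $tr\to sr$ in $\tau$. Since $\tau$ is Hausdorff, $sr=s$, and since $s$ is injective, $r=1$. Therefore $t\to s$ in $\pw$. This is impossible, because $t\notin O$.

\medskip
As $s$ was arbitrary, $\tau=\pw$. This proves (a).\qed

\subsection{Groups satisfying (R)}

\textbf{Oligomorphic groups.} Take $K_a=G\setminus G_a$.

\medskip\noindent\textbf{Saturated modular structures.} Here $G$-orbits of finite tuples correspond to complete types. Fix $a$. Choose finite closed sets $C_0\subseteq C_1\subseteq\cdots$ with union $M$ and with $a\in C_0$. Enumerate $C_n$ by a tuple $c_n$, so that $c_{n+1}$ extends $c_n$. For finite $B$ put
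\[
T_n(B)=\{\tp(c_n,hc_n):h\in G_B\}.
\]
Let $p$ be the type of $(c_n,B)$, for some enumeration of $B$. By saturation, $T_n(B)$ is the set of restrictions to $(x,y)$ of the complete types containing $p(x,z)\cup p(y,z)$. So it is a compact subset of the type space. It decreases as $B$ grows, and $T_n(gB)=T_n(B)$ for $g\in G_{C_n}$.

For closed $E\subseteq C_n$, let $\mathcal B(n,E)$ be the family of finite closed sets $B$ with $B\cap C_n=E$. It contains $E$. We claim that
\begin{equation}\label{e:dir}
\{T_n(B):B\in\mathcal B(n,E)\}\ \text{ is downward directed.}
\end{equation}
Let $B_1,B_2\in\mathcal B(n,E)$ and $D=\acl(B_1\cup C_n)$. Neumann's lemma \cite{Neu} says that a finite set of points with infinite orbits can be moved off any given finite set. Apply it to $G_{C_n}$ and $B_2\setminus C_n$. This gives $g\in G_{C_n}$ with $gB_2\cap D=E\subseteq B_1$. Put $B_3=\acl(B_1\cup gB_2)$. By modularity,
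\[
B_3\cap D=\acl(B_1\cup(gB_2\cap D))=B_1 .
\]
Hence $B_3\in\mathcal B(n,E)$. Also $T_n(B_3)\subseteq T_n(B_1)\cap T_n(B_2)$, which proves \eqref{e:dir}.

By recursion on $n$ we choose, for each closed $E\subseteq C_n$ with $a\notin E$, a type
\[
q_{n,E}\in\bigcap_{B\in\mathcal B(n,E)}T_n(B).
\]
For $n=0$, each of these sets $T_0(B)$ meets the clopen set of types saying that the two variables corresponding to $a$ are different, because $a\notin B=\acl(B)$. By \eqref{e:dir} and compactness we can choose $q_{0,E}$ in this clopen set. For the recursive step, every $B\in\mathcal B(n+1,E)$ belongs to $\mathcal B(n,E\cap C_n)$. So $T_{n+1}(B)$ meets the closed set of types extending $q_{n,E\cap C_n}$. By \eqref{e:dir} and compactness we can choose $q_{n+1,E}$ extending $q_{n,E\cap C_n}$.

For each finite closed $B$ with $a\notin B$, choose $n(B)$ with $B\subseteq C_{n(B)}$. Then choose $h_B\in G_B$ with $\tp(c_{n(B)},h_Bc_{n(B)})=q_{n(B),B}$. For $m\le n(B)$ we have $\tp(c_m,h_Bc_m)=q_{m,B\cap C_m}$. In particular $h_B(a)\ne a$. For fixed $m$ there are finitely many types $q_{m,E}$, and only finitely many $B$ have $n(B)<m$. So the set $K_a$ of all the $h_B$ is Roelcke precompact, and (R) holds.

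\medskip\noindent\textbf{The $\aleph_0$-regular tree $\Gamma$.} The orbit of a tuple is determined by its matrix of distances, and $\acl(B)$ is the convex hull of $B$. Put $K_a=\{h:d(a,ha)=2\}$. For $h\in K_a$ and vertices $x,y$ we have $d(x,hy)\le d(x,a)+2+d(a,y)$, so $K_a$ is Roelcke precompact. If $a\notin\acl(B)$, then $a$ has a neighbour $b$ such that the component of $\Gamma\setminus\{b\}$ containing $a$ misses $B$. Swapping this component with another one that misses $B$ gives an element of $K_a\cap G_B$.

This group has infinitely many orbits on pairs. For a path $x,y,z$, the sets $A=\{x\}$, $B=\{x,y\}$ and $C=\{z\}$ violate modularity. This proves (b).\qed

\subsection{A saturated counterexample}

Let $M=\bigoplus_{n\ge0}V_n$, where each $V_n$ is a vector space of dimension $\aleph_0$ over $\mathbb F_2$. The language consists of $+$, $0$ and a predicate for $V_n$ for each $n\ge1$. The summand $V_0$ is not named. Given a finite $A\subseteq M$, choose finite subspaces $A_n\subseteq V_n$, almost all zero, with $A\subseteq A':=\bigoplus_{n\geq 0} A_n$.

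\emph{Algebraic closure is locally finite.} A vector outside $A'$ has a component in some $V_n\setminus A_n$. This component has an infinite orbit under the linear automorphisms of $V_n$ fixing $A_n$ pointwise. These extend to automorphisms of $M$ by the identity on the other summands. So $\acl(A)\subseteq A'$.

\emph{$M$ is saturated.} Let $N\succeq M$ be countable, and for $n\ge1$ let $N_n$ interpret the $n$th predicate. By elementarity, the sum $\sum_{n\ge1}N_n$ is direct and meets $V_0$ trivially. Choose a complement $N_0\supseteq V_0$ of this sum in $N$. For each $n\ge0$ there is a linear bijection $N_n\to V_n$ fixing $A_n$ pointwise. Together these give an isomorphism $N\to M$ fixing $A$ pointwise. Every type over $A$ is realised in some such $N$, and hence in $M$.

\emph{The topology $\pw$ is not minimal.} For $x\ne y$ put $d(x,y)=2^{-k}$, where $k\ge0$ is least such that $x-y$ has a non-zero component in $V_k$. This is an ultrametric. An elementary embedding is linear and maps $\bigoplus_{n\ge k}V_n$ into itself for every $k\geq 0$, so it is $1$-Lipschitz. By \eqref{e:cont}, pointwise convergence with respect to $d$ is a Hausdorff semigroup topology $\tau$ on $\EEmb(M)$. It is coarser than the discrete pointwise topology $\pw$.

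Choose a non-zero linear form $f$ on $M$ vanishing on $\bigoplus_{n\ge1}V_n$, and non-zero vectors $v_n\in V_n$. For $n\ge1$, the map $t_n(x)=x+f(x)v_n$ is a linear involution fixing every named subspace pointwise. So $t_n\in\Aut(M)$. Since $d(t_nx,x)\le2^{-n}$, we have $t_n\to1$ in $\tau$. But if $f(x)=1$, then $t_nx\ne x$ for all $n$. Hence $\tau\ne\pw$, which proves (c).\qed

\section{Proof of Theorem~\ref{t:class}}

Step 1 is related to the construction in \cite{GN} of coarser group topologies from invariant idempotent partial types.

\medskip\noindent\textbf{Step 1: from preorders to topologies.}
Let $P$ be a closed compatible preorder on $\Gb$. Put
\[
P_\eps=\{(s,t)\in\Gb^2:\rho((s,t),P)<\eps\},\qquad P_\eps[s]=\{t:(s,t)\in P_\eps\}.
\]
The sets $P_\eps$ are open, their intersection is $P$, and they have the following properties.
\begin{enumerate}
\item[(i)] If $(s,t)\in P_\eps$ and $r\in\Gb$, then $(rs,rt)\in P_\eps$.
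\item[(ii)] For $r\in\Gb$ and $\eps>0$ there is $\delta>0$ such that $(s,t)\in P_\delta$ implies $(sr,tr)\in P_\eps$.
\item[(iii)] For $\eps>0$ there is $\delta>0$ such that $(r,s),(s,t)\in P_\delta$ implies $(r,t)\in P_\eps$.
\end{enumerate}
Properties (i) and (ii) hold because left multiplication is isometric, right multiplication is uniformly continuous, and both preserve $P$. For (iii), consider the sets
\[
\{(r,s,t)\in\Gb^3:\rho((r,s),P)\le\delta,\ \rho((s,t),P)\le\delta,\ \rho((r,t),P)\ge\eps\}\qquad(\delta>0).
\]
They are closed, $G$-invariant and nested. Their intersection is empty, since $P$ is closed and transitive. By Lemmas~\ref{l:compact} and~\ref{l:tb}, one of them is empty.

By (iii), the sets $P_\eps$ form a base of a quasi-uniformity. So there is a topology $\tau_P$ on $\Gb$ in which the sets $P_\eps[s]$ form a neighbourhood base at $s$. Since $P_\eps[s]\supseteq B(s,\eps)\cap\Gb$, we have $\tau_P\subseteq\pw$. An element $t$ lies in every neighbourhood of $s$ exactly when $(s,t)\in P$.

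To check continuity of multiplication at $(s,t)$, fix $\eps$ and take $\delta$ as in (iii). By (ii), there is $\eta>0$ such that $(st,s't)\in P_\delta$ for all $s'\in P_\eta[s]$. By (i), $(s't,s't')\in P_\delta$ for all $t'\in P_\delta[t]$. Hence $P_\eta[s]\,P_\delta[t]\subseteq P_\eps[st]$.

\medskip\noindent\textbf{Step 2: from topologies to preorders.}
Let $\tau\subseteq\pw$ be a semigroup topology on $H$. Left and right translations by elements of $G$ are $\tau$-homeomorphisms. With $V$ ranging over the $\tau$-neighbourhoods of $1$, put
\[
L_V=\{(g,h)\in G^2:g^{-1}h\in V\},\qquad P(\tau)=\bigcap_V\overline{L_V}\subseteq\Gb^2 .
\]
The set $P(\tau)$ is closed and contains the diagonal. It is invariant under left multiplication by $G$. Right multiplication by $k\in G$ sends $L_V$ to $L_{k^{-1}Vk}$, so $P(\tau)$ is also invariant under right multiplication by $G$. Since $G$ is dense in $\Gb$, it follows that $P(\tau)$ is compatible.

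For transitivity, let $(r,s),(s,t)\in P(\tau)$ and fix $V$. Choose a $\tau$-neighbourhood $W$ of $1$ with $W^3\subseteq V$. For all small $\delta>0$ we have $B(1,2\delta)\cap H\subseteq W$. Take $(g,h),(h',k)\in L_W$ at distance less than $\delta$ from $(r,s)$ and $(s,t)$ respectively. Then $\rho(1,h^{-1}h')=\rho(h,h')<2\delta$, so
\[
g^{-1}k=(g^{-1}h)(h^{-1}h')(h'^{-1}k)\in W^3\subseteq V .
\]
Thus $(r,t)$ is within $\delta$ of $L_V$. As $\delta$ and $V$ were arbitrary, $(r,t)\in P(\tau)$.

\medskip\noindent\textbf{Step 3: if $P=P(\tau)$, then $\tau=\tau_P|_H$.}
Let $U$ be $\tau$-open and $s\in U$. Choose $\tau$-open sets $U'\ni s$ and $V\ni1$ with $U'VV\subseteq U$. Choose $\eps$ with $B(s,\eps)\cap H\subseteq U'$ and $B(1,\eps)\cap H\subseteq V$. Let $t\in P_\eps[s]\cap H$. Since $P\subseteq\overline{L_V}$, there is $(g,h)\in L_V$ with $\rho(g,s)<\eps$ and $\rho(h,t)<\eps$. Then
\[
t=g\,(g^{-1}h)\,(h^{-1}t)\in U'VV\subseteq U .
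\]
So $\tau\subseteq\tau_P|_H$.

Conversely, fix $s\in H$ and $\eps>0$. The sets $\overline{L_V}\setminus P_\eps$ are closed, $G$-invariant and downward directed, and they have empty intersection. By Lemmas~\ref{l:compact} and~\ref{l:tb}, $L_V\subseteq P_\eps$ for some $\tau$-open $V\ni1$. Choose $g\in G$ so close to $s$ that $\rho(g,s)<\eps$ and $g^{-1}s\in V$. Then $gV$ is a $\tau$-open neighbourhood of $s$. It is $\pw$-open in $H$, so each $t\in gV$ is within $\eps$ of some $h\in gV\cap G$. Since $(g,h)\in L_V\subseteq P_\eps$, we get $(s,t)\in P_{2\eps}$. Thus $gV\subseteq P_{2\eps}[s]$, and $\tau_P|_H\subseteq\tau$.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $P$ be any closed compatible preorder. For $V=P_\eps[1]\cap H$ we have $L_V=P_\eps\cap G^2$ by (i). Hence $P_\eps\subseteq\overline{L_V}\subseteq P_{2\eps}$, and so $P(\tau_P|_H)=P$. The two constructions are therefore mutually inverse, and both reverse inclusion. Equality corresponds to $\pw$.

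If $\tau_P$ is $T_1$ on $\Gb$, then $P$ is equality. This proves (a). For (b), we first show that
\begin{equation}\label{e:sym}
\tau_P|_G\text{ is a group topology if and only if $P$ is symmetric.}
\end{equation}
If $P$ is symmetric, then so is $P_\eps$, and by (i) the sets $P_\eps[1]\cap G$ are closed under inversion. Conversely, a group topology has a base of symmetric neighbourhoods $V$ of $1$, and for these the relations $L_V$ are symmetric. Finally, a group topology $\tau_P|_G$ is Hausdorff if and only if it is $T_1$, that is, if and only if $P\cap G^2$ is the diagonal. This proves (b).\qed

\begin{remark}
In (a), $T_1$ cannot be weakened to $T_0$. On $\EEmb(\mathbb Q,<)$, the relation ``$s(q)\le t(q)$ for all $q$'' is a closed compatible partial order different from equality. Its topology is $T_0$ and strictly coarser than $\pw$.
\end{remark}

\section{Proof of Theorem~\ref{t:simple}}

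Let $M$ be $\omega$-categorical, let $\mon\succ M$ be a monster model, and let $P$ be a closed compatible preorder on $\Gb=\EEmb(M)$. Put
\[
R=\{(sa,ta):(s,t)\in P,\ a\text{ a finite tuple from }M\}.
\]
In each arity $R$ is $G$-invariant, hence $\emptyset$-definable. We also write $R$ for its interpretation in $\mon$. For $s,t\in\Gb$ we have
\begin{equation}\label{e:R}
(s,t)\in P\iff R(sa,ta)\text{ for all finite tuples $a$ from $M$}.
\end{equation}
Indeed, suppose $(sa,ta)=(s'a',t'a')$ with $(s',t')\in P$. Then $a$ and $a'$ have the same type, so $a'=ga$ for some $g\in G$. The pair $(s'g,t'g)\in P$ agrees with $(s,t)$ on $a$. Since $P$ is closed, \eqref{e:R} follows.

Regard elementary embeddings $x\colon M\to\mon$ as countable tuples. Write $x\sqsubseteq y$ if $R(xa,ya)$ holds for all finite tuples $a$ from $M$. This relation is type-definable over $\emptyset$. The images of any three such embeddings lie in a countable model, which some automorphism of $\mon$ carries onto $M$. So $\sqsubseteq$ is a preorder, by \eqref{e:R}.

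\subsection{Proof of (a)}

Recall that a theory has $\mathrm{SOP}_n$ if there are a formula $\varphi(x,y)$ with no directed $n$-cycle and a sequence $(a_i)_{i<\omega}$ with $\varphi(a_i,a_j)$ for all $i<j$.

Suppose that $P$ is not symmetric. Take $y_0\sqsubseteq y_1$ with $y_1\not\sqsubseteq y_0$. Write $x\ll y$ if there is $z$ with $\tp(x,z)=\tp(y_0,y_1)$ and $z\sqsubseteq y$. This relation is type-definable. It implies $x\sqsubseteq y$ and $y\not\sqsubseteq x$, so it has no directed cycles. Choose $f\in\Aut(\mon)$ with $fy_0=y_1$, and put $y_i=f^iy_0$. Then $y_i\ll y_j$ for $i<j$, as witnessed by $z=y_{i+1}$. By compactness, for each $n\ge3$ some formula implied by $\ll$ has no directed $n$-cycle. So the theory has $\mathrm{SOP}_n$ for every $n\geq 3$.

Under the hypothesis of (a), every closed compatible preorder $P$ is therefore symmetric. The first assertion follows from Theorem~\ref{t:class} and \eqref{e:sym}. For the second, $\tau_P$ is $T_0$ on $\Gb$ only if $P$ is also antisymmetric, and then $P$ is equality.\qed

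\subsection{Proof of (b)}

Simple theories are $\mathrm{NSOP}_3$ \cite{Sh}, so $\sqsubseteq$ is now a type-definable equivalence relation. Its classes are hyperimaginaries. We use the following standard facts about forking independence $\ind$ for hyperimaginaries in a countable simple theory; see \cite{HKP} and \cite[Chapter 3]{W}. Here $\bdd$ denotes bounded closure.
\begin{enumerate}
\item[(F1)] Independence is invariant, symmetric and monotone. It satisfies base monotonicity and finite character, and is unaffected by taking bounded closures. If $e\ind_Ce$, then $e\in\bdd(C)$.
\item[(F2)] (Local character.) Let $a$ be a finite tuple, and let $(e_\alpha)_{\alpha<\omega_1}$ satisfy $e_\alpha\in\dcl(e_\beta)$ for $\alpha<\beta$. Then $a\ind_{e_\alpha}e_{\alpha+1}$ for some $\alpha$.
\item[(F3)] A type $p=\tp(a/\bdd(e))$ has a canonical base $\Cb(p)\in\bdd(e)$, and $a\ind_{\Cb(p)}e$. An automorphism $f$ fixes $\Cb(p)$ whenever $p$ and $f(p)$ have a common non-forking extension.
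\item[(F4)] If the theory is also small, as $\omega$-categorical theories are, then Lascar strong types equal strong types over every set \cite{Kim}. Thus, for a set $C$ of imaginaries, an automorphism fixing $\acl^{\eq}(C)$ pointwise fixes $\bdd(C)$ pointwise.
\end{enumerate}

For a countable model $N\prec\mon$, let $e_N$ be the class of some isomorphism $M\to N$. For $f\in\Aut(\mon)$ we have
\begin{equation}\label{e:fix}
f(e_N)=e_N\iff R(b,fb)\text{ for all finite tuples $b$ from $N$}.
\end{equation}
So, up to interdefinability, $e_N$ does not depend on the chosen isomorphism, and $f(e_N)$ is $e_{fN}$. Also $e_N\in\dcl(N)$, and $e_N\in\dcl(e_{N'})$ whenever $N\subseteq N'$. We will show that $e_M$ is interdefinable with a set of imaginaries.

\medskip\noindent\textbf{Step 1.} \emph{If $N\subseteq N'$ are countable models and $a$ is a finite tuple from $N$, then $a\ind_{e_N}e_{N'}$.}

Suppose not. We build an increasing chain $(N_\alpha)_{\alpha<\omega_1}$ of countable models, starting with $N_0=N$ and taking unions at limits. Given $N_\alpha$, by $\omega$-categoricity there is an isomorphism $N\to N_\alpha$ fixing $a$. Extend it to $f\in\Aut(\mon)$ and put $N_{\alpha+1}=f(N')$. By invariance, $a\ind_{e_{N_\alpha}}e_{N_{\alpha+1}}$ fails for every $\alpha$. This contradicts (F2).

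\medskip\noindent\textbf{Step 2.} \emph{For a finite tuple $a$ from $M$, the canonical base $c_a$ of $p=\tp(a/\bdd(e_M))$ is interdefinable with an imaginary.}

Let $f\in\Aut(\mon/a)$, so that $f(p)=\tp(a/\bdd(e_{fM}))$. Choose a countable model $N'\supseteq M\cup fM$. By Step 1, $\tp(a/\bdd(e_{N'}))$ is a non-forking extension of both $p$ and $f(p)$. So $f$ fixes $c_a$, by (F3).

It follows that the rule
\[
E(fa,f'a)\iff f(c_a)=f'(c_a)\qquad(f,f'\in\Aut(\mon))
\]
gives a well-defined invariant equivalence relation on the realisations of $\tp(a)$. By $\omega$-categoricity, $E$ is $\emptyset$-definable. The imaginary $a/E$ is interdefinable with $c_a$, and from now on we identify the two.

\medskip\noindent\textbf{Step 3.} \emph{The hyperimaginary $e_M$ is interdefinable with the set $D$ of imaginaries in $\dcl(e_M)$.}

Let $C$ be the set of all the $c_a$, so that $C\subseteq\bdd(e_M)$. By (F3) and base monotonicity, $a\ind_Ce_M$ for every finite tuple $a$ from $M$. Hence $M\ind_Ce_M$. Since $e_M\in\dcl(M)$, (F1) gives $e_M\in\bdd(C)$. Put $C'=\acl^{\eq}(C)$. Then $C'\subseteq\bdd(e_M)$, and $e_M\in\dcl(C')$ by (F4).

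We finish with a standard argument (compare \cite{LP}). Let $f\in\Aut(\mon)$ fix $D$ pointwise. A finite tuple $c$ from $C'$ has a bounded orbit under $\Aut(\mon/e_M)$. This orbit is a type-definable set of imaginaries, so it is finite. Its code lies in $D$, so $f(c)$ lies in the same orbit. By compactness, some $f'\in\Aut(\mon/e_M)$ agrees with $f$ on all of $C'$. Since $e_M\in\dcl(C')$, we get $f(e_M)=f'(e_M)=e_M$.

\medskip\noindent\textbf{Step 4: conclusion.}
We have $D\subseteq M^{\eq}$, because $e_M\in\dcl(M)$. If $f\in\Aut(\mon)$ extends an element of $G$, then $f(e_M)$ is interdefinable with $e_M$. So $D$ is $G$-invariant.

Let $s,t\in\Gb$ and extend them to $\hat s,\hat t\in\Aut(\mon)$. By \eqref{e:R}, \eqref{e:fix} and Step 3,
\[
(s,t)\in P\iff \hat s^{-1}\hat t\text{ fixes }e_M\iff s|_D=t|_D .
\]
The monoid $\Gb$ acts on the discrete set $D$. Pointwise convergence on $D$ is a semigroup topology on $\Gb$ coarser than $\pw$. In this topology, $t$ lies in every neighbourhood of $s$ exactly when $s|_D=t|_D$. By Theorem~\ref{t:class} it equals $\tau_P$. By the same theorem, every semigroup topology on $G$ or $\Gb$ coarser than $\pw$ is the restriction of some $\tau_P$. This proves (b).\qed

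\subsection{Proof of (c)}

Let $\tau\subseteq\pw$ be a $T_0$ semigroup topology on $G$. By (b), it is the topology of pointwise convergence on an invariant set $D\subseteq M^{\eq}$. So $\tau$ is a Hausdorff group topology, and $G$ acts faithfully on $D$.

Choose $e\in D$ not fixed by $G$. By weak elimination of imaginaries, there is a finite real tuple $b$ in $\acl^{\eq}(e)$ with $e\in\dcl^{\eq}(b)$. This tuple is non-empty, since $G$ moves $e$. Thus some point of $M$ has a finite orbit under the $\tau$-open subgroup $G_e$. By transitivity and conjugation, every point of $M$ has a finite orbit under some $\tau$-open subgroup.

Let $\mathcal U$ be an ultrafilter on $G$ converging to $1$ in $\tau$. It contains every $\tau$-open subgroup. So for each $a\in M$, both $t\mapsto t(a)$ and $t\mapsto t^{-1}(a)$ are constant on a set in $\mathcal U$. Hence $\mathcal U$ converges in $\pw$ to a permutation $r$, which is an automorphism of $M$. Then $\mathcal U$ also converges to $r$ in $\tau$, so $r=1$. Thus every ultrafilter converging to $1$ in $\tau$ does so in $\pw$, and $\tau=\pw$.\qed

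\begin{thebibliography}{99}

\bibitem{BT} I. Ben Yaacov and T. Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1312.7757.

\bibitem{NGMP} J. de la Nuez Gonz\'alez, Z. Ghadernezhad, P. Marimon and M. Pinsker, \emph{Minimal and intrinsic topologies on monoids of elementary embeddings}, arXiv:2603.28419 (2026).

\bibitem{DM} D. Dikranjan and M. Megrelishvili, \emph{Minimality conditions in topological groups}, in: Recent Progress in General Topology III, Atlantis Press, 2014.

\bibitem{EJMPP} L. Elliott, J. Jonu\v{s}as, J. D. Mitchell, Y. P\'eresse and M. Pinsker, \emph{Polish topologies on endomorphism monoids of relational structures}, Adv. Math. 431 (2023); arXiv:2203.11577.

\bibitem{GN} Z. Ghadernezhad and J. de la Nuez Gonz\'alez, \emph{Group topologies on automorphism groups of homogeneous structures}, arXiv:1909.03136.

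\bibitem{HKP} B. Hart, B. Kim and A. Pillay, \emph{Coordinatisation and canonical bases in simple theories}, J. Symbolic Logic 65 (2000), 293--309.

\bibitem{Kim} B. Kim, \emph{A note on Lascar strong types in simple theories}, J. Symbolic Logic 63 (1998), 926--936.

\bibitem{LP} D. Lascar and A. Pillay, \emph{Hyperimaginaries and automorphism groups}, J. Symbolic Logic 66 (2001), 127--143.

\bibitem{MP} P. Marimon and M. Pinsker, \emph{A guide to topological reconstruction on endomorphism monoids and polymorphism clones}, arXiv:2512.01086 (2025).

\bibitem{Neu} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) 27 (1976), 3--17.

\bibitem{PS} M. Pinsker and C. Schindler, \emph{On the Zariski topology on endomorphism monoids of omega-categorical structures}, arXiv:2308.09466.

\bibitem{Sh} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

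\bibitem{U} V. V. Uspenskij, \emph{On subgroups of minimal topological groups}, Topology Appl. 155 (2008), 1580--1606.

\bibitem{W} F. O. Wagner, \emph{Simple Theories}, Kluwer, 2000.

\end{thebibliography}
\end{document}
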